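# Polyhedral completeness of tree logics: the Exchange Criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *tree logic* is an intermediate logic axiomatised by Jankov-Fine formulas of finite trees. Adam-Day, Bezhanishvili, Gabelaia and Marra proved polyhedral completeness for starlike trees other than the difork, and asked what happens for arbitrary trees. We give a decidable combinatorial condition, the Exchange Criterion, which implies polyhedral completeness for any tree logic. It is also necessary for every logic axiomatised by a single tree, and for every tree logic of finite height. Both classes are thereby classified.

## 1 Introduction

The open subpolyhedra of a compact polyhedron form a Heyting algebra, so every class of polyhedra determines a logic. The logics which arise in this way are called *polyhedrally-complete*. The first examples were $\mathbf{IPC}$ and the logics $\mathbf{BD}_n$ of bounded depth [BMMP18]. The Nerve Criterion of [ABGM24] recast the notion in terms of finite posets. In the same paper it was used to prove completeness for the logics axiomatised by starlike trees, which branch at the root only. Since then the logic of convex polyhedra has been axiomatised [ABGM23], continuum many polyhedrally-complete logics have been found [Dek23], and the definable classes of polyhedra have been characterised [GT26]. Whether starlike completeness extends to general trees was left open in [ABGM24, §1]; see also [AD19].

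This paper takes up that question. Write $[S_1,\dots,S_k]$ for the tree obtained by placing a root below the trees $S_i$, its *limbs*, and let a number $k$ stand for the chain on $k$ points. Three small trees govern the answer: the *difork* $[1,1]$, the *trifork* $[1,1,1]$ and *Scott's tree* $[2,1]$.

Our main result (Theorem 4.3) has two ingredients. One is a restriction on the shape of the axioms, called admissibility. The other is an exchange condition, which says that certain parts of a frame can be lengthened without losing validity. Together they imply polyhedral completeness. They are equivalent to it in each of the following cases:

- the logic has finite height;
- the trees all have the same height, for instance when there is only one;
- no tree has Scott's tree as a proper subtree.

The criterion is decidable (Theorem 7.4), and often takes an explicit form. Suppose that no axiom is redundant, that no tree has a trifork limb, and that no tree has Scott's tree as a proper subtree. Then the logic is polyhedrally-complete exactly when no tree has a difork subtree and each tree is a chain or branches at its root. Starlike logics are a special case.

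Outside this range the behaviour is delicate. The logic axiomatised by $[[1,1,1],k]$ is polyhedrally-complete if and only if $k\neq3$. The logic axiomatised by $[[[2,1],1],1]$ is polyhedrally-complete, but its extension by $\mathbf{BD}_n$ is not, for any $n\geq4$.

Several ideas are taken from [ABGM24]: pointed reductions, the reading of Jankov-Fine formulas through connected components, the difork as an obstruction, and the rejoining of top elements to preserve validity.

Section 2 fixes notation, and Section 3 describes maps onto trees by colourings. The criterion is stated in Section 4. Its necessity is proved in Section 5 and its sufficiency in Section 6. Section 7 draws the consequences.

One case remains open. For logics of infinite height whose trees have different heights, we do not prove that clause (E2) of the exchange condition is necessary. All other parts of the criterion are proved without restriction.

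## 2 Preliminaries

### 2.1 Frames and complexes

A *frame* is a finite poset. We write ${\uparrow}x,{\downarrow}x$ for the upset and downset of $x$, and ${\Uparrow}x,{\Downarrow}x$ for their strict versions. The set of maximal elements, or *tops*, of $F$ is $\operatorname{Top}F$. The *height* of $F$ is one less than the size of its longest chain. For $x\leq y$, let $\ell(x,y)$ be the height of the interval between them.

We say that $F$ *maps onto* $G$ if there is a surjective p-morphism defined on all of $F$. It *up-reduces* to $G$ if one of its upsets maps onto $G$. Chains lift along p-morphisms. If $F$ maps onto a rooted frame, then so does one of its connected components. For rooted $Q$, a point $z$ is an *apex* for $Q$ if ${\uparrow}z$ maps onto $Q$ with only $z$ going to the root.

A *complex* is a finite abstract simplicial complex, regarded as the poset of its non-empty simplices. The *size* $|\sigma|$ of a simplex is its number of vertices. We identify ${\Uparrow}\sigma$ with the link of $\sigma$. The *nerve* $\mathcal N(F)$ is the complex of non-empty chains, or *flags*, of $F$. The map $\max\colon\mathcal N(F)\to F$ is a surjective p-morphism.

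We use the following known results, where $\chi(Q)$ is the Jankov-Fine formula of $Q$.

**Theorem 2.1.**

1. A frame refutes $\chi(Q)$ iff it up-reduces to $Q$, iff it contains an apex for $Q$ [CZ97, §9.4; ABGM24, §6].
2. (Nerve Criterion.) A logic is polyhedrally-complete iff it is the logic of a class of finite frames closed under $\mathcal N$ [ABGM24, §4].
3. Every tree logic has the finite model property [Zak93, Corollary 0.11].
4. A logic axiomatised by the Jankov-Fine formulas of starlike trees other than the difork is polyhedrally-complete [ABGM24, §6].

### 2.2 Trees and tree logics

A *subtree* of a tree $T$ is a set of the form ${\uparrow}u$. The *crown* $T^\circ$ is the smallest subtree containing all the leaves. Leaves $a,b$ form a *Scott pair* $(a,b)$ if they are the leaves of a subtree isomorphic to $[2,1]$, with $a$ on the long limb and $b$ on the short one. A leaf belongs to at most one Scott pair.

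Throughout, $\Lambda$ is a set of trees with at least two nodes each, and
$$\mathcal L=\mathbf{IPC}+\{\chi(T)\mid T\in\Lambda\}.$$
By discarding redundant axioms, we assume that *no member of $\Lambda$ up-reduces to another*. A frame is *valid* if it validates $\mathcal L$. Thus, if $T\in\Lambda$ up-reduces to a smaller frame, that frame is valid. The logic $\mathcal L$ has *finite height* if the heights of its frames are bounded, that is, if $\Lambda$ contains a chain.

**Definition 2.2.** A tree is *admissible* if:

- **(A1)** it has no difork subtree;
- **(A2)** it is a chain or has at least two limbs;
- **(A3)** none of its limbs has Scott's tree as its crown.

A limb of an admissible tree which contains a Scott pair has height at least $3$.

**Lemma 2.3.** A point $z$ is an apex for $[S_1,\dots,S_k]$ iff there are distinct components $C_1,\dots,C_k$ of ${\Uparrow}z$ such that $C_i$ maps onto $S_i$.

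*Proof.* If $z$ is an apex, each component is sent into a single limb, and some component reaches the root of each limb. Conversely, combine the given maps and send all other components to a leaf. ∎

(Compare the treatment of trees in [RS25, §5].)

**Lemma 2.4.** If $\mathcal L$ is polyhedrally-complete, then for every valid rooted frame $F$ there is a complex $\Sigma$ which up-reduces to $F$, with $\Sigma$ and $\mathcal N(\Sigma)$ both valid.

*Proof.* Take the class given by the Nerve Criterion. Since $\chi(F)\notin\mathcal L$, some member $G$ up-reduces to $F$. Let $\Sigma=\mathcal N(G)$. ∎

## 3 Colourings

### 3.1 Maps onto trees

A *clade* of a tree $T$ is the set of leaves of a subtree. Any two clades are nested or disjoint. The nodes whose subtrees have a given clade $K$ form a chain; let $m(K)$ be their number.

Given $c\colon\operatorname{Top}F\to\operatorname{Top}T$, let $c[x]$ be the set of colours of the tops in ${\uparrow}x$. For an upset $U$, let $c[U]$ be the set of colours of its tops.

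**Definition 3.1.** The map $c$ is a *$T$-colouring* if, for every $x\in F$:

- **(C1)** $c[x]$ is a clade, which we call the clade of $x$;
- **(C2)** for each clade $K\subsetneq c[x]$, there is a chain of $m(K)$ points of clade $K$ in ${\Uparrow}x$.

A point is *full* if its clade is $\operatorname{Top}T$.

Colourings restrict to upsets and pull back along p-morphisms. The trees $T$ and $T^\circ$ give the same colourings.

**Lemma 3.2.**

1. The $T$-colourings are exactly the restrictions to tops of p-morphisms into $T$. A colouring extends to a surjective p-morphism iff there is a chain of $m(\operatorname{Top}T)$ full points.
2. Given (C1) everywhere, (C2) holds everywhere iff the following does:

   **(C2′)** for each clade $K\subsetneq c[x]$ there is $y>x$ with $c[y]=K$ and $\ell(x,y)\geq m(K)$.
3. If $F$ is connected, some point has clade $c[F]$.

*Proof.* (1) A p-morphism gives a colouring because chains lift. Conversely, let $j(x)$ be the largest size of a chain in ${\uparrow}x$ of points of clade $c[x]$, truncated at $m(c[x])$. Send $x$ to the $j(x)$-th highest node with clade $c[x]$. This map is monotone. The back condition follows from the definition of $j$ for nodes of the same clade, and from (C2) for the others. The root is reached exactly under the stated condition.

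(2) Assume (C2′), and argue by induction on $c[x]$. Choose $x'\geq x$ maximal with $c[x']=c[x]$. Let $K'\supseteq K$ be a maximal proper subclade of $c[x]$, and take $y$ for $x'$ and $K'$. Every point $y'$ with $x'<y'\leq y$ has clade $K'$, which gives (C2) for $K'$. If $K\neq K'$, apply the induction hypothesis at $y$. The converse is clear.

(3) Let $K$ be maximal among the clades of points. The points whose clade is contained in $K$ form both an upset and a downset, so they exhaust $F$. ∎

In particular, if $T$ has at least two limbs, then $F$ refutes $\chi(T)$ iff some ${\uparrow}w$ has a $T$-colouring in which $w$ is full.

**Lemma 3.3.** Let $c$ be a $T$-colouring, where $T$ satisfies (A1).

1. If ${\Uparrow}x$ consists of tops, then $|c[x]|\neq2$.
2. Suppose that ${\Uparrow}x$ is the disjoint union of a single top of colour $b$ and a frame of height at most $1$ whose tops all have colour $a$. Then $a=b$, or $(a,b)$ is a Scott pair.

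*Proof.* Suppose $c[x]=\{a,b\}$ with $a\neq b$. The highest node with this clade generates $[m(\{a\}),m(\{b\})]$. By (C2), this tree is $[1,1]$ in the first case, and $[1,1]$ or $[2,1]$ in the second. ∎

### 3.2 Nerves of complexes

For the trees which concern us, iterating the nerve has no effect on validity once a complex has been reached.

**Proposition 3.4.** Suppose that all members of $\Lambda$ satisfy (A1) and (A2). Then the nerve of a valid complex is valid. Consequently, $\mathcal L$ is polyhedrally-complete iff every valid rooted frame is an up-reduct of a valid complex.

*Proof.* Nerves preserve height, so we need only consider $T\in\Lambda$ with at least two limbs. Let $X\in\mathcal N(\Sigma)$ be full in a $T$-colouring of ${\uparrow}X$, and let $\sigma=\max X$.

Fix a maximal simplex $\mu\supseteq\sigma$. The maximal flags containing $X\cup\{\mu\}$ correspond to the orderings of the vertices of $\mu$ in which all members of $X$ are initial segments. These orderings are connected by adjacent transpositions. Two flags differing by such a transposition are the only flags above their intersection. By Lemma 3.3(1), all these flags therefore have the same colour, and we give this colour to $\mu$.

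Now any flag $Y\supseteq X$ has the same clade as $\max Y$. Given $\tau\supseteq\sigma$, choose $Y\supseteq X$ with $\max Y=\tau$ and $|Y|=|\tau|$. If $Y'$ witnesses (C2′) at $Y$, then $\max Y'$ witnesses it at $\tau$, because $|\max Y'|\geq|Y'|$. So ${\uparrow}\sigma$ has a $T$-colouring in which $\sigma$ is full. This proves the first claim.

The second follows from Lemma 2.4 and Theorem 2.1(2),(3). ∎

## 4 The Exchange Criterion

### 4.1 Statement

A *site* of a valid frame $F$ is a pair $(z,C)$, where $C$ is a component of ${\Uparrow}z$.

**Definition 4.1.** A limb $S$ of a tree $T\in\Lambda$ is *forbidden* at $(z,C)$ if the remaining limbs of $T$ are images of distinct components of ${\Uparrow}z$ other than $C$. It is *critical* if, in addition, it maps onto no smaller forbidden tree.

By Lemma 2.3, $C$ maps onto no forbidden tree. Every forbidden tree maps onto a critical one.

The *stretched frame* $F[z,C,n]$ is obtained by inserting, for each $y\in C$, a chain of $n$ new points above ${\downarrow}z$ and below ${\uparrow}y$. We write $C[n]$ for the enlarged component. It has the same colourings as $C$.

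**Definition 4.2.** The *exchange condition* requires the following of every site $(z,C)$ of every valid frame $F$.

- **(E1)** If the trifork is critical and $C$ has height $1$, then $F[z,C,1]$ is valid.
- **(E2)** If some critical tree contains a Scott pair and has height at most that of $C$, then $F[z,C,n]$ is valid for all $n$.

**Theorem 4.3 (The Exchange Criterion).**

1. If all members of $\Lambda$ are admissible, and (E1) and (E2) hold, then $\mathcal L$ is polyhedrally-complete.
2. If $\mathcal L$ is polyhedrally-complete, then all members of $\Lambda$ are admissible and (E1) holds. If moreover $\mathcal L$ has finite height, or all members of $\Lambda$ have the same height, then (E2) holds.

Clause (E2) is vacuous when no member of $\Lambda$ has Scott's tree as a proper subtree. So the criterion is an equivalence in the three cases listed in the introduction.

### 4.2 Replacing a component

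Both halves of the proof use one operation. Let $(z,C)$ be a site of $F$, with $C$ of height at least $1$. Let $D$ be a connected frame. Let $\sim$ be an equivalence relation on $\operatorname{Top}C\sqcup\operatorname{Top}D$, each class of which meets both $C$ and $D$. Form $F[C/D]$ as follows.

- Delete the relations $z<y$ for $y\in C$, keeping all points and all other relations of $F$.
- Add $D$ above ${\downarrow}z$.
- For each pair of distinct equivalent tops, add a point, called a *tie*, below these two tops and above ${\Downarrow}z$.

Say that $C$ *dominates* $D$ if the following holds for every colouring $c$ of $C\sqcup D$ which is constant on the classes of $\sim$, by any tree satisfying (A1). The longest chain in $D$ of points of clade $c[C]=c[D]$ is no longer than the longest such chain in $C$. For constant colourings, this says that $D$ is no higher than $C$.

**Lemma 4.4.** Suppose that all members of $\Lambda$ are admissible. If $D$ is valid, is dominated by $C$, and maps onto no critical tree, then $F[C/D]$ is valid.

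*Proof.* The frame $F[C/D]$ is no higher than $F$. So it suffices to consider an apex $w$ for some $T\in\Lambda$ with at least two limbs.

The point $w$ is not a tie, since $T$ is not the difork. It is not in $D$, and it is not $z$, by Lemma 2.3. Points of $F$ outside ${\downarrow}z$ have unchanged upsets. Hence $w<z$.

Let $c$ be the resulting colouring of ${\uparrow}w$. By Lemma 3.3(1), it is constant on the classes of $\sim$. So each point of $F$ above $w$ has the same clade in both frames. We check (C2′) in $F$ at a point $x$ with $w\leq x\leq z$; at other points nothing has changed. Take the chain of clade $K$ given by (C2) in $F[C/D]$.

- If it lies in $F$, we are done.
- If it contains a tie, then $K$ is a singleton and $x<z$. Replace the tie, and the top following it if there is one, by $z$ and a top of $C$ of that colour. This gives the witness for (C2′).
- Otherwise it consists of points of ${\downarrow}z$ followed by points of $D$, and $K\subseteq c[C]$. If $K=c[C]$, use domination to replace the part in $D$. If not, apply (C2) at a point of $C$ with clade $c[C]$.

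So $c$ colours ${\uparrow}w$ in $F$ with $w$ full, contradicting the validity of $F$. ∎

## 5 Polyhedrally-incomplete tree logics

In this section we prove Theorem 4.3(2).

### 5.1 Admissibility

**Proposition 5.1.** If $\mathcal L$ is polyhedrally-complete, then every $T\in\Lambda$ is admissible.

*Proof.* We establish the three conditions in turn, each for all members of $\Lambda$.

**(A1).** Suppose that ${\uparrow}v$ is a difork with leaves $a,b$. Identifying $a$ with $b$ gives a valid tree $T^-$. Take $\Sigma$ and an up-reduction $\pi$ from $\Sigma$ to $T^-$ as in Lemma 2.4. We modify $\pi\circ\max$ on the flags lying over ${\uparrow}v$.

For each maximal simplex $\mu$ over the merged leaf, colour the maximal flags ending in $\mu$ by $a$ or $b$, according to the parity of the corresponding ordering of vertices. Send a flag over ${\uparrow}v$ to $v$ if it lies in maximal flags of both colours, and to its unique colour otherwise.

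Let $X$ be a flag over a node strictly below $v$. There is a maximal $\mu\supset\max X$ over the merged leaf with $|\mu|\geq|\max X|+2$. Then $X\cup\{\mu\}$ extends to flags of both parities, so it is sent to $v$. Likewise $\{\mu\}$ is sent to $v$ whenever $|\mu|\geq2$. We therefore have an up-reduction from $\mathcal N(\Sigma)$ to $T$, a contradiction.

**(A2).** Suppose that $T=[S]$ is not a chain. For each pair of leaves, add a point below both and above the root, obtaining a frame $F$ of the same height as $T$.

The points other than the root generate proper subtrees of $T$ or diforks, and these are valid. By Lemma 3.3(1), the root can be an apex only for a chain in $\Lambda$. But $T$ would up-reduce to such a chain. So $F$ is valid.

Take $\Sigma$ and $\pi$ as in Lemma 2.4, with apex $\sigma$. Choose $\tau\supset\sigma$ over the root of $S$. In $\mathcal N(\Sigma)$, the map $\pi\circ\max$ sends ${\Uparrow}\{\tau\}$ into $S$, and sends $\{\sigma,\tau\}$ to the root of $S$. Hence $\{\tau\}$ is an apex for $T$, a contradiction.

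**(A3).** Suppose that a limb $S$ has crown $[2,1]$, with Scott pair $(a,b)$. Form $F$ by adding points $y,e$ above the root of $T$, with $y<a$ and $y<e<b$.

By Lemma 3.3(2), applied in both directions, every colouring of $C=S\cup\{y,e\}$ by a tree satisfying (A1) is constant. Among such trees, $C$ thus maps only onto chains no higher than $S$. Replacing $S$ in $T$ by a chain of the same height gives a smaller image of $T$, which is valid. So $F$ is valid by Lemma 2.3.

Take a valid complex with an apex for $F$, and let $X$ be the part of its link lying over $C$. It suffices to show that $X$ maps onto $S$, since the apex is then an apex for $T$.

By lifting a chain, we find $\tau\in X$ over the root of $S^\circ$ with $|\tau|\geq m(\{a,b\})$. Preorder the maximal simplices of $X$ by size; among those of equal size, put those over $b$ before those over $a$. The simplex $\tau$ lies in a maximal simplex over $a$ and in one over $b$. Let $\mu_0$ be the later of these two. Colour a maximal simplex $b$ if it is strictly earlier than $\mu_0$, and $a$ otherwise. Then $\tau$ and all its faces are full.

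The only way for (C2′) to fail is that some full $\sigma$ lies in no simplex of colour $a$ and size at least $|\sigma|+2$. In that case all maximal simplices containing $\sigma$ have size $|\sigma|+1$, and they include one over $a$ and one over $b$. This is impossible, since every point of $C$ below both $a$ and $b$ generates a frame of height at least $2$. So $X$ maps onto $S$ by Lemma 3.2. ∎

### 5.2 Traps

Assume now that all members of $\Lambda$ are admissible, and that the exchange condition fails. We then have a valid frame $F$, a site $(z,C)$, and a critical limb $S$ of some $T\in\Lambda$, such that $F^*=F[z,C,n]$ refutes $\chi(T')$ for some $T'\in\Lambda$.

If $T'$ is a chain, let $w$ be the least point of a longest chain of $F^*$, and let $c$ be the constant colouring of ${\uparrow}w$. Otherwise let $w$ be an apex for $T'$, and let $c$ be the associated colouring of ${\uparrow}w$. In both cases $w\leq z$, since $F$ is valid and the new points have connected strict upsets.

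Let $R$ be the smallest subtree of $T'$ with clade $c[C]$. It is a point or is contained in a limb of $T'$. By Lemma 3.2, $c$ extends to a p-morphism of $C$ onto $R$. Let $N$ be the size of a longest chain in $C[n]$.

A *trap* is a connected valid frame $\Gamma$, together with an $R$-colouring $\rho$ having a full point, such that:

- **(T1)** $C$ dominates $\Gamma$, where tops are equivalent when they have the same colour under $c$ or $\rho$;
- **(T2)** $\Gamma$ maps onto no critical tree;
- **(T3)** given a p-morphism of a complex $X$ onto $\Gamma$, either $X$ maps onto $S$, or $X$ has a simplex of size at least $N$ which is full for the pull-back of $\rho$.

**Lemma 5.2.** If there is a trap, then $\mathcal L$ is not polyhedrally-complete.

*Proof.* By Lemma 4.4, the upset $G$ of $w$ in $F[C/\Gamma]$ is valid. Suppose that $\pi$ is an up-reduction from a valid complex $\Sigma$ to $G$. Colour the tops of $G$ by $c$ and $\rho$, and pull back along $\pi$. Condition (C1) holds.

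Let $\sigma$ be maximal among the simplices over $z$, and let $X$ be the part of its link over $\Gamma$. If $X$ mapped onto $S$, then $\sigma$ would be an apex for $T$ by Lemma 2.3. So (T3) gives:

$(*)$ strictly above each simplex over $z$ there is a chain of $N$ simplices of clade $c[C]$.

We check (C2) at a simplex over $x\in G$. If $x\not\leq z$, then ${\uparrow}x$ is correctly coloured in $G$, and its chains lift. If $x\leq z$, take the chain of clade $K$ provided by (C2) in $F^*$. If together with $x$ it is a chain of $G$, lift it.

Otherwise it consists of points of ${\downarrow}z$ followed by between $1$ and $N$ points of $C[n]$. If $K\subsetneq c[C]$, use instead the chain of clade $K$ above a full point of $\Gamma$. If $K=c[C]$, lift the initial part, continue upwards to a simplex over $z$, and apply $(*)$.

So we have a $T'$-colouring in which the simplices over $w$ are full. When $T'$ is a chain, the same lifting applies to a longest chain of $F^*$. In either case $\Sigma$ refutes $\chi(T')$, a contradiction. The result follows from Lemma 2.4. ∎

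### 5.3 The trifork

**Lemma 5.3.** Let a connected multigraph have no vertex of degree $2$, and let some vertex $v$ meet three distinct edges. Then its edges can be coloured with three colours so that every vertex sees one or three colours, and some vertex sees three.

*Proof.* If there is a cycle of even length, colour it alternately with two colours, and give every other edge the third.

Suppose that there is no even cycle, but there is an odd cycle of length at least $3$. No path avoiding its edges joins two of its vertices, since a theta graph contains an even cycle. Colour the cycle properly with three colours. Give everything attached at a vertex of the cycle the colour missing at that vertex.

Otherwise all cycles are loops. Deleting the point $v$ from the topological graph then leaves at least three pieces. Give each piece one colour, using all three. ∎

**Proposition 5.4.** If (E1) fails, there is a trap.

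*Proof.* Here $S$ is the trifork, $C$ has height $1$, and $N=3$. The tree $R$ is a point: otherwise it would have height $1$ and at least three leaves, and $C$ would map onto $S$.

Let $\Gamma$ have four tops and, below each triple of them, one minimal point. It is valid, since the trifork is a proper subtree of $T$.

Every colouring of $\Gamma$ by a tree satisfying (A1) is constant. Indeed, by Lemma 3.3(1), each triple has one colour or three. If tops $1,2,3$ had three colours, then $1,2,4$ would have the same clade. Then $3$ and $4$ would have the same colour, and $1,3,4$ would have exactly two. This gives (T1). It also gives (T2), because $C$ maps onto the chains with at most two points.

For (T3), we may assume that $X$ is a graph. Take a vertex $v$ over a minimal point of $\Gamma$. The two edges at a vertex of degree $2$ lie over the same top. So after such vertices are suppressed, $v$ still meets three distinct edges. Lemma 5.3, applied to the component of $v$, shows that $X$ maps onto the trifork. ∎

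### 5.4 Scott pairs

**Proposition 5.5.** Suppose that $\mathcal L$ has finite height, or that all members of $\Lambda$ have the same height. If (E2) fails, there is a trap for a suitable choice of $n,T',w,c$.

*Proof.* Fix a Scott pair $(a,b)$ of $S$. If $\mathcal L$ has finite height, enlarge $n$ and take $T'$ to be the chain in $\Lambda$. Then $R$ is a point.

Otherwise, suppose that $R$ maps onto $S^\circ$. Then so does $C$, and hence $C[n]$ maps onto $S$ for large $n$. We may then choose $T'=T$ and $w=z$, with $R=S^\circ$. So in all cases we may assume:
$$R\text{ does not map onto }S^\circ,\qquad\text{or}\qquad R=S^\circ.$$
Fix a leaf $r_0$ of $R$, arbitrarily in the first case and with $r_0=b$ in the second.

*Construction.* The tops of $\Gamma$ are the pairs $(x,r)$, where $r\in\operatorname{Top}R$ and $x$ is either a leaf of $S$ or a *level* $i\in\{0,\dots,N+2\}$. We identify level $0$ with $a$ and level $N+2$ with $b$. The frame $\Gamma$ is the union of the following pieces, which share only tops.

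- *Rows.* For each $r$, a copy of $S^\circ$ on the tops $(x,r)$ with $x\in\operatorname{Top}S$. For $r=r_0$ we use a copy of $S$ instead.
- *Columns.* For each leaf or level $x$, a copy of $R$ on the tops $(x,r)$.
- *Steps.* For each $r$ and $i\leq N+1$, a copy of Scott's tree with long leaf $(i,r)$ and short leaf $(i+1,r)$.
- *Ratchets.* For each $r$ and $i\leq N+1$, a root placed below the top $(i,r)$, below copies of the limbs of $R$ on the tops of level $i+1$, and below a further point whose only strict successor is $(i+1,r)$.

Put $\rho(x,r)=r$. This is an $R$-colouring in which the roots of ratchets are full. The frame $\Gamma$ is connected, and its height is at most the larger of the heights of $S$ and $R$. So it is no higher than $C$.

Rows, columns and steps are valid, being points or proper subtrees of members of $\Lambda$. If $R$ is a point, a ratchet is Scott's tree. If not, all members of $\Lambda$ have the same height, and a ratchet is lower than this. So $\Gamma$ is valid.

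*(T1).* Constant colourings are covered by the bound on height. For any other colouring which respects the equivalence, a chain in $\Gamma$ of the largest clade lies in a column or a ratchet. It corresponds to a chain in $R$. Lifting along $C\to R$ gives a chain in $C$ of the same size and clade.

*(T2).* Suppose that $\Gamma$ maps onto a critical tree $S'$, with colouring $d$. The tree $S'$ is not a chain, since $C$ maps onto every chain no higher than itself. By (A3), $\operatorname{Top}S'$ is not a Scott pair. There is a chain of $m(\operatorname{Top}S')$ full points, and it lies in a single piece.

This piece is not a step, by Lemma 3.3(2). It is not a column, since $C$ maps onto $R$ and not onto $S'$.

Suppose it is the ratchet for $(i,r)$. If $d(i,r)$ occurs in column $i+1$, then that column contains a full chain of the same size, which we have just excluded. If it does not, the step for $(i,r)$ shows that $(d(i,r),d(i+1,r))$ is a Scott pair. The clade of column $i+1$ contains the second member of this pair but not the first, so it is a singleton. Then $\operatorname{Top}S'$ is a Scott pair, which is also excluded.

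So the piece is a row, and $S$ maps onto $S'$. Since $S$ is critical, $S'\cong S$, and this row is a copy of $S$ coloured by an isomorphism. We may take it to be row $r_0$. This is automatic if $S\neq S^\circ$. If $S=S^\circ$, then $R\neq S^\circ$, and the choice of $r_0$ plays no role.

We claim that *each limb of $S^\circ$ has a leaf whose column contains no full point*. If $R$ does not map onto $S^\circ$, then no column contains a full point. If $R=S^\circ$, a column $x$ containing a full point is coloured by an isomorphism. Then $d(x,r_0)=d(x,b)$ is the short leaf of a Scott pair. Since row $r_0$ is coloured by an isomorphism, $x$ is also such a leaf. By (A3), every Scott pair lies within one limb of $S^\circ$, so every limb has a leaf which is not short. This proves the claim.

For the leaves $x$ given by the claim, the colours $d(x,r)$ and $d(x,r_0)$ lie in the same maximal proper clade, for every $r$. Hence every row meets two maximal proper clades. So every row has a full root, and is therefore coloured by an isomorphism.

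Put $A=d(a,r_0)$. Then $m(\{A\})=2$, whereas $m(\{d(b,r)\})=1$ for all $r$. If $d(i,r)=A$, then the root of the ratchet for $(i,r)$ either has clade $\{A\}$ or lies below a chain of two points of clade $\{A\}$. Either way, $A$ occurs on level $i+1$. By induction it occurs on level $N+2$. So some $d(b,r)$ equals $A$, a contradiction.

*(T3).* Let $X$ map onto $\Gamma$, and suppose that all simplices full for $\rho$ have size less than $N$. Colour a maximal simplex $\mu$ over $(x,r)$ by $x$ if $x$ is a leaf of $S$. If $x$ is a level $i$, colour it
$$a\ \text{ if } i\leq\min(|\mu|,N+1),\qquad b\ \text{ otherwise.}$$
The two rules agree on levels $0$ and $N+2$.

Over the rows, and over the columns indexed by leaves, this is the pull-back of an $S$-colouring. Row $r_0$ supplies a full chain of the required size. Every other simplex $\sigma$ sees only the colours $a$ and $b$. If it sees both, (C2′) asks for a maximal simplex of colour $a$ containing $\sigma$ and of size at least $|\sigma|+2$.

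Take maximal simplices $\mu,\mu'\supset\sigma$ of colours $a,b$, lying over levels $i,i'$. We may assume $|\mu|=|\sigma|+1\leq|\mu'|$, which forces $i<i'$. So $i'=i+1$, and $\sigma$ lies over the root of a step or a ratchet between these levels.

- In the case of a step, $\sigma$ lies in a maximal simplex over level $i$ of size at least $|\sigma|+2$. This has colour $a$.
- In the case of a ratchet, $|\sigma|<N$, and so $i\leq|\mu|\leq N$. Now $\sigma$ lies in a maximal simplex over level $i+1$ of size at least $|\sigma|+2\geq i+1$. This too has colour $a$.

Thus $X$ maps onto $S$. ∎

Proposition 5.1, Lemma 5.2 and Propositions 5.4 and 5.5 together prove Theorem 4.3(2).

## 6 Polyhedrally-complete tree logics

Assume that all members of $\Lambda$ are admissible and that the exchange condition holds. A tree with at least two limbs and height at least $2$ maps onto Scott's tree. So if Scott's tree belongs to $\Lambda$, all members are starlike and Theorem 2.1(4) applies. We therefore assume that it does not.

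The plan is to turn the strict upsets of a valid frame into complexes, one component at a time.

### 6.1 Strips

A *strip* is a complex on a linearly ordered vertex set whose maximal simplices are intervals $I_1,\dots,I_q$ of size at least $2$, called *windows*. Each $I_{k+1}$ arises from $I_k$ by dropping the first vertex and adding the next one or two vertices.

The windows containing a given simplex are consecutive. Hence its link is empty or connected, unless the simplex is some $I_k\cap I_{k+1}$. In that case the link is the disjoint union of a vertex with a vertex or an edge.

Call a simplex a *joint* if its link consists of two vertices, or is the disjoint union of a vertex and a path with at least one edge. In a colouring by a tree satisfying (A1), Lemma 3.3 has the following consequences.

- At a joint of the first kind, the two maximal simplices have the same colour.
- At a joint of the second kind, the larger maximal simplices share a colour $a$. The smaller one has colour $a$, or a colour $b$ such that $(a,b)$ is a Scott pair.

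In particular, a joint is not an apex for a member of $\Lambda$ with at least two limbs, since that member would be the difork or Scott's tree.

### 6.2 Covering a component

**Lemma 6.1.** Let $(z,C)$ be a site of a valid frame $F$. Suppose that $C$ has height at least $1$, and that ${\Uparrow}y$ is a complex for every $y\in C$. Then there are a connected complex $D$ and a surjective p-morphism $f\colon D\to C$ such that $F[C/D]$ is valid. Here each top $t$ of $C$ is equivalent to the maximal simplices over $t$.

*Proof.* Suppose first that $C$ has height $1$ and the trifork is not critical. We take $D$ to be a graph, so that domination is automatic.

If the trifork belongs to $\Lambda$, each minimal point of $C$ has at most two tops above it. Regard $C$ as a multigraph whose vertices are its tops and whose edges, possibly loops, are its minimal points. A closed walk of length at least $3$ through all the edges gives a cycle $D$ mapping onto $C$. All colourings of $D$ by trees satisfying (A1) are constant. So $D$ maps onto no critical tree, and Lemma 4.4 applies.

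If the trifork does not belong to $\Lambda$, take disjoint stars, one for each minimal $y\in C$, with one edge for each top above $y$. For each top $t$, join the outer ends of the edges for $t$ by a path. Send the centres to the corresponding points $y$, and everything else to the corresponding top. Vertices other than centres have degree at most $3$, so $D$ is valid.

A critical image of $D$ would be a chain, or a tree of height $1$ with at least four leaves. Its colouring would be constant at each vertex of degree at most $3$, and so would descend to $C$. Then $C$ would map onto the same tree, which is impossible. Again Lemma 4.4 applies.

*The remaining cases.* Let $h$ be the height of $C$, and $p$ its number of tops. Choose a set $J$ and a number $n$ as follows.

- (i) If $h=1$, so that the trifork is critical, let $J=\{1\}$ and $n=1$.
- (ii) If $h\geq2$ and the hypothesis of (E2) fails, let $J=\{1\}$ and $n=0$.
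- (iii) If the hypothesis of (E2) holds, let $J=\{k(h+2)\mid1\leq k\leq p+1\}$ and $n=\max J+h$.

In each case $F[z,C,n]$ is valid. It has the same critical trees at $(z,C[n])$ as $F$ has at $(z,C)$.

*Blocks.* For each minimal $y\in C$ and each $j\in J$, take the join of the complex ${\Uparrow}y$ with a new simplex $\alpha$ of size $j$. These *blocks* are taken to be disjoint. For $\beta\subseteq\alpha$ and $\sigma\in{\Uparrow}y\cup\{\varnothing\}$, not both empty, let $f(\beta\cup\sigma)$ be $\sigma$ if $\sigma\neq\varnothing$, and $y$ otherwise. Then $f$ maps the block p-morphically onto ${\uparrow}y$, and maps ${\uparrow}\alpha$ isomorphically. Fix a vertex $v$ of $\alpha$. For a maximal simplex $\mu$ of the block, the facet $\mu\setminus\{v\}$ lies in no other maximal simplex.

*Spines.* Let $M$ be the larger of $3$ and the greatest size of a simplex in a block. For each top $t$ of $C$, take a new strip, the *spine* of $t$, whose window sizes increase from $3$ to $M$. Each size occurs in a long run.

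To each maximal block simplex $\mu$ over $t$, of size $s$, assign a *port* in this spine. If $s\geq3$, the port is a window of size $s$ with its second vertex removed. If $s=2$, it is a vertex in the run of size $3$. By making the runs long enough, we arrange that the ports are disjoint and that each meets only windows of its own run. A port with $s\geq3$ then lies in exactly one window, and its proper faces have connected links. A port with $s=2$ has a path as its link.

*Tubes.* For each such $\mu$, list the vertices of $\mu\setminus\{v\}$, then $s$ new vertices, then the vertices of its port. Add the strip whose windows are all intervals of size $s$ in this list. Send the spine of $t$ and the new simplices of its tubes to $t$.

This defines a connected complex $D$ and a surjective p-morphism $f\colon D\to C$. We verify the hypotheses of Lemma 4.4 for the site $(z,C[n])$ of $F[z,C,n]$.

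*Domination.* The height $M-1$ of $D$ is at most that of $C[n]$, which deals with constant colourings. For any other colouring that respects the equivalence, a simplex $\beta\cup\sigma$ of the largest clade lies in a block. Its size is at most $j+|\sigma|$. There is a chain of $1+|\sigma|$ points from $y$ to its image in $C$, and $C[n]$ extends this chain downwards by $n\geq j-1$ points. All these points have the largest clade.

*Validity.* The bound on height deals with any chain in $\Lambda$. For the other members, we list the simplices with disconnected links.

A block simplex containing $\alpha$ has the same upset as a point of $C$. Any other block simplex has a cone as its link in the block.

A tube alters the links of existing simplices only at the faces of its two ends. The ends themselves become joints. A proper face of an end has a connected link in the tube, and this meets its previous link, so its link remains connected. The only remaining simplices with disconnected links are intersections of consecutive windows, which are joints. Hence $D$ is valid.

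*Critical trees.* Suppose that $D$ maps onto a critical tree $S$, with colouring $d$. By Section 6.1, all windows of one size in a spine have the same colour. A maximal block simplex of size $s\geq3$ has, through its tube, the colour of the windows of size $s$.

As the size increases along a spine, the colour can change only from the short to the long leaf of a Scott pair. So it changes at most once. It follows, taking the tubes with $s=2$ into account, that the colours over any one top $t$ are all equal or all belong to one Scott pair.

In cases (i) and (ii), $S$ contains no Scott pair. In (i) this is because its height is at most $2$. In (ii) it is because its height is at most $h$ and the hypothesis of (E2) fails. So $d$ factors through $\operatorname{Top}C$. The induced map is a colouring of $C$, since each ${\uparrow}y$ occurs as some ${\uparrow}\alpha$. By domination and Lemma 3.2, $C[n]$ maps onto $S$. This contradicts the validity of $F[z,C,n]$.

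In case (iii), the maximal simplices of blocks with parameter $j$ have sizes between $j+1$ and $j+h$. These $p+1$ ranges are disjoint, and there are at most $p$ changes of colour along the spines. So for some $j$, the colours in the blocks with parameter $j$ depend only on the underlying top. As before, this gives an $S$-colouring $d'$ of $C$.

We claim that $d'[C]=\operatorname{Top}S$. This is clear if $S$ is a chain. Otherwise, by (A3), each Scott pair lies inside a maximal proper clade. Hence $d'[C]$, like $d[D]$, meets every maximal proper clade. Being a clade, it equals $\operatorname{Top}S$.

So $C$ has a full point, and $C[n]$ has a chain of $n+1$ full points. Since $n$ exceeds the height of $D$, and hence that of $S$, the frame $C[n]$ maps onto $S$. This is the same contradiction.

By Lemma 4.4, replacing $C[n]$ by $D$ in $F[z,C,n]$ gives a valid frame. Collapsing each inserted chain to the point of $C$ above it maps this frame p-morphically onto $F[C/D]$. ∎

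### 6.3 End of proof of Theorem 4.3

Let $F$ be a valid rooted frame. List its non-maximal points so that larger points come first, and treat them in turn. At $z$, apply Lemma 6.1 successively to those components of ${\Uparrow}z$ which have positive height.

The new points are simplices and ties, so their strict upsets are complexes. Only the upsets of points in ${\downarrow}z$ are altered. Hence the hypothesis of the lemma holds at every stage, and after $z$ has been treated, ${\Uparrow}z$ is a complex. Each new frame maps onto its predecessor, by $f$ on $D$ and by sending each tie to the top of $C$ in its class.

At the end, the original root generates a valid frame $G$ which maps onto $F$. This frame consists of a root below a complex $X$. Let $\Sigma$ be the cone over $X$. The upset of the cone vertex is isomorphic to $G$. Every simplex outside this upset has a connected link, and $\Sigma$ has the same height as $G$.

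So $\Sigma$ is a valid complex which up-reduces to $F$. By Proposition 3.4, $\mathcal L$ is polyhedrally-complete. ∎

## 7 Explicit cases and decidability

### 7.1 Explicit cases

**Corollary 7.1.** Suppose that one of the following holds.

- (a) No member of $\Lambda$ has a trifork limb or has Scott's tree as a proper subtree.
- (b) In every member of $\Lambda$, singleton clades have $m\leq2$ and all other clades have $m=1$. This includes all trees in which no node has exactly one immediate successor.

Then $\mathcal L$ is polyhedrally-complete iff all members of $\Lambda$ are admissible.

*Proof.* In case (a) the exchange condition is vacuous.

In case (b), stretching a site of positive height creates no new colourings. Indeed, an inserted point which witnesses (C2′) can be replaced by the point of $C$ above it. When $m(K)=2$, the witness can be taken to be a top, and $\ell(x,t)\geq2$ already holds for $x\leq z$ and $t\in\operatorname{Top}C$. Finally, the only chain which can belong to $\Lambda$ has two points, and in its presence there are no sites of positive height. ∎

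**Corollary 7.2.** A tree logic of finite height is polyhedrally-complete iff all members of $\Lambda$ are admissible, none has Scott's tree as a proper subtree, and (E1) holds.

*Proof.* It remains to show that (E2) fails if a limb $S$ of some $T\in\Lambda$ contains a Scott pair. Replace $S$ by a chain $C$ of the same height. The result is a smaller image of $T$, and so is valid.

At the site formed by the root and $C$, the tree $S$ is forbidden. It is critical, since replacing $S$ by any smaller image also gives a valid frame. Stretching $C$ far enough violates the bound on height. ∎

**Example 7.3.** (1) The tree $T=[[[2,1],1],1]$ is admissible and falls under Corollary 7.1(b). So $\mathbf{IPC}+\chi(T)$ is polyhedrally-complete. By Corollary 7.2, its extension by the bound "height at most $n$" is polyhedrally-incomplete for every $n\geq4$.

(2) Let $T=[[1,1,1],k]$. For $k\leq2$, Corollary 7.1(b) gives completeness.

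For $k=3$, consider the valid frame $[2,[[1,1,1]]]$. The trifork is critical at the limb $2$. Stretching that limb makes the root an apex for $T$. So (E1) fails, and the logic is incomplete.

For $k\geq4$, the only clade with $m>1$ is the leaf $K$ of the chain limb. Suppose that the trifork is critical at $(z,C)$, where $C$ has height $1$. In a colouring of an upset of $F[z,C,1]$, a chain of $k$ points of clade $K$ which uses an inserted point must begin in ${\downarrow}z$. So $z$ has clade $K$. Another component of ${\Uparrow}z$ contains a chain of $k$ points, which can be used instead. Thus (E1) holds, and the logic is complete.

### 7.2 Decidability

**Theorem 7.4.** Given a finite set $\Lambda$, it is decidable whether the hypotheses of Theorem 4.3(1) hold. In particular, polyhedral completeness is decidable for the logics $\mathbf{IPC}+\chi(T)$ with $T$ a tree, and for finitely given tree logics of finite height.

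*Proof.* Admissibility is checked directly, so assume it. Let $n_0$ exceed the size of every member of $\Lambda$. By (C2′), validity of $F[z,C,n_0]$ implies validity of $F[z,C,n]$ for all $n$. So each clause of the exchange condition concerns a single stretch, by $1$ or by $n_0$.

Suppose that a clause fails at $(z,C)$, with critical tree $S$. Fix the components $D_i$, and their maps onto limbs, which witness that $S$ is forbidden. Fix also $w$ and $c$ as in Section 5.2. We may assume that $w$ is the root of $F$.

First we bound the number of tops. Identify two tops when all the following agree: their colour under $c$; which of $C$ and the $D_i$, if any, contains them; and their image under the map on $D_i$, where applicable. The quotient is valid, and the height of $C$ is unchanged. The tree $S$ is still forbidden, and no new tree is forbidden, so $S$ is still critical. The colouring $c$ still refutes the stretched frame. The number of tops is now at most some $p$ computable from $\Lambda$.

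Next, unravel this frame into a tree, and identify the leaves lying over the same top. A point and each of its copies have the same tops and the same colourings above them. The components of their strict upsets correspond, have equal heights, and map onto the same trees. So the new frame is valid, and each copy of $z$ carries a site satisfying the hypothesis of the clause. Stretching all these sites gives a frame which maps onto the earlier stretched frame, and so is invalid.

Thus a failure yields a finite tree, with leaves labelled from a set of size $p$, such that:

- the frame obtained by identifying equally labelled leaves is valid;
- it has a family of sites, at pairwise incomparable points, each satisfying the hypothesis of the clause;
- stretching these sites simultaneously destroys validity.

Conversely, any such tree yields a failure: stretch the sites one at a time, and stop when validity is first lost.

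These properties are expressible in monadic second-order logic over the labelled tree. Indeed, connectedness is expressible, and a map onto a fixed finite tree is a partition into a fixed number of sets. The bounded distances needed for (C2′) and for height in the stretched frame are definable from the sites. The monadic second-order theory of finite labelled trees is decidable [Rab69], which completes the proof. ∎
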